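# Fluctuations of the Crossing Number and the Writhe of Random Walks and Random Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the number of self-crossings of open and closed random polygonal lines with $n$ isotropic steps. The variance is asymptotic to an explicit multiple of $n^2$, which solves a problem of Kutler, Rogers and Pippenger, and the limit distribution is not Gaussian. The result covers equilateral and Gaussian models, planar diagrams, and the average crossing number in space. If the crossings are counted with their signs, the summands become degenerate. We deduce that the writhe of a closed random polygon has asymptotically linear variance, is asymptotically normal, and is asymptotically independent of the crossing number.

## 1. Introduction

Closed random walks are a basic model for ring polymers and circular DNA, and one of the standard ways to generate random knots (see the survey by Even-Zohar (2017a)). Two common measures of their entanglement come from planar projections. Let $I_{ij}(\theta)$ be the indicator of the event that the edges $i$ and $j$ cross when viewed from the direction $\theta$, and let $\operatorname{sgn}_{ij}$ be the sign of that crossing. With $\nu$ the uniform distribution on the sphere, the *average crossing number* and the *writhe* are
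$$\mathrm{ACN}_n=\sum_{i<j}\int I_{ij}(\theta)\,\nu(d\theta),\qquad \mathrm{Wr}_n=\sum_{i<j}\operatorname{sgn}_{ij}\int I_{ij}(\theta)\,\nu(d\theta).$$

The mean number of crossings is known to first order. Diao et al. (2003) proved $E[\mathrm{ACN}_n]=\frac3{16}n\log n+O(n)$ for equilateral walks and polygons, and Diao and Ernst (2005) obtained the constant $\frac1{2\pi}$ for Gaussian steps. For equilateral walks and polygons in the plane, Kutler, Rogers and Pippenger (2015) showed that the number of crossings has mean $\frac2{\pi^2}n\log n+O(n)$ and variance $O(n^2\log n)$. They posed the problem of finding the order of the variance, and if possible an asymptotic formula. They also asked for extensions to Gaussian steps and to projections of spatial equilateral walks and polygons, where concentration around the mean was not established.

The writhe has been studied in connection with DNA supercoiling. Benham (1978) argued that it is approximately normal for freely jointed chains, and Vologodskii et al. (1979) simulated its distribution for closed unknotted chains. Portillo et al. (2011) gave numerical and analytical evidence that its variance grows linearly for equilateral polygons. We are not aware of a proof of either property for closed polygons. Neither is automatic: in a confined model the mean squared writhe is quadratic in $n$ (Panagiotou, Millett and Lambropoulou (2010)), and the writhe of a random permutation has a non-Gaussian limit (Even-Zohar (2017b)).

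In this paper, we will answer these questions for a general class of isotropic steps, for open and closed lines. For example, the number $N_n$ of crossings of a planar equilateral polygon satisfies
$$\operatorname{Var}N_n\sim\frac4{\pi^4}\Big(\frac72\zeta(3)-\frac{\pi^2}6\Big)n^2 .$$

Related results exist for lattice walks. The range and the number of self-intersections of a planar lattice walk have been studied by Jain and Pruitt (1972), Le Gall (1986), Rosen (1990) and Deligiannidis and Utev (2010). The limits involve the renormalized self-intersection local time of Varadhan (1969), and we borrow from this work the repeated splitting of the walk into independent halves. In our setting, a crossing also depends on the directions and lengths of two edges, we average over projections, and the closing condition makes all steps dependent. We remove the last difficulty by writing a sum over all pairs of edges as a signed sum over six open arcs. For the writhe, a reflection shows that the summands are degenerate in the sense of the theory of $U$-statistics (Hoeffding (1948)). We do not treat self-avoiding polygons or polygons with a prescribed knot type.

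## 2. Main Results

Crossing numbers and writhe do not change under scaling, so we may normalize the steps.

**Definition 1** (Admissible steps). Let $d\in\{2,3\}$. A random vector $X_1$ in $\mathbb R^d$ is admissible if its distribution is invariant under the orthogonal group, its covariance matrix is the identity, $E|X_1|^4<\infty$, and its characteristic function is in $L^p(\mathbb R^d)$ for some $p<\infty$.

Gaussian steps and uniformly oriented steps of fixed length are admissible. Let $(X_i)_{i\in\mathbb Z}$ be independent copies of $X_1$ and $S_m=X_1+\dots+X_m$. There is an $m_0$ such that $S_m$ has a continuous density $p_m$ for $m\ge m_0$.

**Definition 2** (Walk and polygon). The *walk* is the line with edges $[S_{i-1},S_i]$, $1\le i\le n$, under the product measure $P$. The *polygon* is this line conditioned on $S_n=0$. For large $n$, its law $P^\circ$ is exchangeable in the steps, and for $m\le n-m_0$ the vector $(X_1,\dots,X_m)$ has the density
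$$p_{n-m}(-S_m)/p_n(0)\tag{1}$$
with respect to its law under $P$.

For a unit vector $\theta\in\mathbb R^3$, we write $x^\theta$ for the projection of $x$ onto $\theta^\perp$. If $d=2$, we identify $\mathbb R^2$ with $\theta^\perp$ for one fixed $\theta$, and the measure $\mu$ below is the point mass at $\theta$.

**Definition 3** (Crossing number). Let $I_{ij}(\theta)=1$ if the edges $i,j$ are not adjacent and their projections intersect, and $I_{ij}(\theta)=0$ otherwise. For a probability measure $\mu$ on the unit sphere, set
$$N_n=\sum_{1\le i<j\le n}\int I_{ij}(\theta)\,\mu(d\theta).$$

A point mass gives the number of crossings in one diagram, and $\mu=\nu$ gives $\mathrm{ACN}_n$. With $b_r=P(I_{1,1+r}(\theta)=1)$, we define
$$c=\frac{(E|X_1^\theta|)^2}{\pi^2},\qquad \kappa=\lim_{m\to\infty}\Big(\sum_{r=1}^mb_r-c\log m\Big).$$
The limit exists by Lemma 1 below, and neither constant depends on $\theta$.

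Finally, we need the limit functional. Let $B$ be a standard Brownian motion in $\mathbb R^d$ in the case of the walk, and a standard Brownian bridge in the case of the polygon. With $\Delta=\{(s,t):0<s<t<1\}$, put
$$k_\varepsilon(y)=\frac1\varepsilon e^{-|y|^2/(2\varepsilon)},\qquad \Lambda_\varepsilon=\int\!\!\int_\Delta k_\varepsilon\big((B_t-B_s)^\theta\big)\,ds\,dt\,\mu(d\theta).$$

**Theorem 1.** *For admissible steps and every $\mu$, the limit $\Gamma=\lim_{\varepsilon\to0}(\Lambda_\varepsilon-\log(1/\varepsilon))$ exists in $L^2$. For the walk and for the polygon,*
$$\frac{N_n-c\,n\log n-\kappa n}{n}\xrightarrow{\ \mathcal D\ }c\,\Gamma,$$
*and the first two moments converge. We have $E\Gamma=-1$ for the walk and $E\Gamma=0$ for the polygon.*

So closing the line adds $cn+o(n)$ crossings on average. For a point mass, $\Gamma-E\Gamma$ is $2\pi$ times the renormalized self-intersection local time of a planar Brownian motion or bridge. For $\mu=\nu$, it is a renormalization of $\int_\Delta|B_t-B_s|^{-2}\,ds\,dt$. The next theorem identifies the variance.

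**Theorem 2.** *For $(s,t),(s',t')\in\Delta$, let $\alpha,\alpha'$ be the variances and $\rho$ the correlation of the increments of one coordinate of $B$ over $[s,t]$ and $[s',t']$. Then $\operatorname{Var}N_n\sim c^2Vn^2$, where*
$$V=\operatorname{Var}\Gamma=\int_\Delta\int_\Delta\frac{F(\rho)-1}{\alpha\alpha'}\in(0,\infty),\qquad F(\rho)=\iint\frac{\mu(d\theta)\,\mu(d\theta')}{\sqrt{(1-\rho^2)(1-\langle\theta,\theta'\rangle^2\rho^2)}}.\tag{2}$$
*Furthermore, $E(\Gamma-E\Gamma-x)_+\ge e^{-48x}$ for all $x\ge3$, so $\Gamma$ is not Gaussian.*

The signed count behaves differently. For $d=3$, write $a_{ij}=\int I_{ij}(\theta)\,\nu(d\theta)$.

**Theorem 3.** *For admissible steps in $\mathbb R^3$, the constant $\sigma^2=\sum_{r\ge2}E[a_{1,1+r}^2]$ is positive and finite. For the walk and for the polygon, $\operatorname{Var}\mathrm{Wr}_n\sim\sigma^2n$ and*
$$\Big(\frac{N_n-c\,n\log n-\kappa n}{n},\ \frac{\mathrm{Wr}_n}{\sqrt n}\Big)\xrightarrow{\ \mathcal D\ }(c\,\Gamma,\ \sigma Z),$$
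*where $Z$ is standard normal and independent of $\Gamma$.*

The proofs are given in Section 5.

## 3. Examples and Explicit Constants

### The standard models

The variance depends on the step distribution only through $c$.

| Steps | $E\lvert X_1^\theta\rvert$ | $c$ |
|---|---|---|
| equilateral, $d=2$ | $\sqrt2$ | $2/\pi^2$ |
| Gaussian, $d=2,3$ | $\sqrt{\pi/2}$ | $1/(2\pi)$ |
| equilateral, $d=3$ | $\sqrt3\,\pi/4$ | $3/16$ |

For the average crossing number, $\langle\theta,\theta'\rangle$ is uniform on $[-1,1]$, so $F(\rho)=\arcsin\rho/(\rho\sqrt{1-\rho^2})$. For a single diagram, $F(\rho)=1/(1-\rho^2)$, and the integral in (2) can be evaluated. The following computations do not use the theorems.

### One diagram of a walk

Sort the four times and let $g_1,g_2,g_3$ be the gaps between them. Disjoint intervals contribute nothing. Nested and interlaced intervals contribute, respectively,
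$$\frac1{(g_1+g_3)(g_1+g_2+g_3)}\qquad\text{and}\qquad\frac1{g_1g_2+g_2g_3+g_3g_1}-\frac1{(g_1+g_2)(g_2+g_3)}.$$
Each pattern occurs twice, and the position of the first time gives the weight $1-g_1-g_2-g_3$. By homogeneity, $V$ is the integral of the sum of these expressions over $g_1+g_2+g_3=1$. Substituting $g_1=sx$, $g_3=s(1-x)$ in the middle fraction, we get
$$V=1-2\int_0^1\frac{\log x}{1-x+x^2}\,dx-\frac{\pi^2}6\approx1.699.\tag{3}$$
The same constant appears in the variance of the range found by Jain and Pruitt (1972).

### One diagram of a polygon

Now there are four cyclic gaps with $g_1+\dots+g_4=1$. The weight $g_4$ can be replaced by $1/4$ because of cyclic symmetry, and each of the three pairings of the times occurs twice.

One non-interlaced pairing contributes $1/((g_2+g_4)(1-g_1)(1-g_3))$, which has integral $\pi^2/6$. The other has the same integral. The interlaced pairing contributes
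$$\frac1{g_1g_2g_3g_4\sum_ig_i^{-1}}-\frac1{x(1-x)y(1-y)},\qquad x=g_1+g_2,\quad y=g_2+g_3 .$$
Inserting $K_0(r)=\frac12\int_0^\infty e^{-g-r^2/(4g)}\,dg/g$ shows that the first fraction has integral $8\int_0^\infty rK_0(r)^4\,dr$. This equals $7\zeta(3)$, see Bailey et al. (2008). For given $x,y$, the variable $g_2$ ranges over an interval of length $\min(x,1-x,y,1-y)$. So the second fraction has integral $8\int_0^1z^{-1}\log(1+z)\,dz=2\pi^2/3$. Together,
$$V=\frac12\Big(\frac{\pi^2}3+7\zeta(3)-\frac{2\pi^2}3\Big)=\frac72\zeta(3)-\frac{\pi^2}6\approx2.562 .$$

In the model of Kutler, Rogers and Pippenger (2015), the variance is therefore about $0.070\,n^2$ for walks and $0.105\,n^2$ for polygons.

## 4. Auxiliary Results

Unless stated otherwise, expectations and norms refer to $P$, and $C$ denotes constants depending only on the step distribution.

### 4.1. Local Estimates and the Closing Condition

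Fix $\theta$, and write $Y_i=X_i^\theta$ and $I_{ij}=I_{ij}(\theta)$. For $j\ge i+2$ we have
$$I_{ij}=\mathbf 1\{Y_{i+1}+\dots+Y_{j-1}\in\Pi_{ij}\},\qquad \Pi_{ij}=\{-sY_i-tY_j:\ s,t\in[0,1]\}.\tag{4}$$
By isotropy, the area of this parallelogram has mean $E|\Pi_{ij}|=\frac2\pi(E|Y_1|)^2=2\pi c$.

We use the local limit theorem (Bhattacharya and Ranga Rao (1976), Theorem 19.1): for centered i.i.d. vectors with identity covariance and characteristic function in some $L^p$, $p<\infty$, the densities of the normalized sums converge uniformly to the standard normal density. It applies to $(X_i)$. It also applies to $(Y_i)$, because the characteristic function $\varphi$ of $Y_1$ is the restriction of a radial $L^p$ function to a plane and hence lies in $L^p(\mathbb R^2)$.

**Lemma 1.** *For all $m\ge0$ and $R>0$,*
$$\sup_yP(|Y_1+\dots+Y_m-y|\le R)\le C\,\frac{1+R^2}{1+m}.\tag{5}$$
*Furthermore, $b_r=c/r+O(r^{-2})$ and $EN_m=c\,m\log m+(\kappa-c)m+o(m)$.*

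*Proof.* For large $m$, the density $q_m$ of $Y_1+\dots+Y_m$ is bounded by $C/m$. This gives (5), which is trivial for bounded $m$.

Near $0$, we have $\varphi(u)=1-|u|^2/2+O(|u|^4)$, and so $|\varphi(u)^m-e^{-m|u|^2/2}|\le Cm|u|^4e^{-m|u|^2/4}$. Outside a neighborhood of $0$, the integral of $|\varphi|^m$ is exponentially small. Fourier inversion and $|1-\cos\langle u,y\rangle|\le|u|^2|y|^2$ give
$$\Big|q_m(y)-\frac1{2\pi m}\Big|\le C\,\frac{1+|y|^2}{m^2}.$$
By (4), $b_r=E\int_{\Pi_{1,1+r}}q_{r-1}=c/r+O(r^{-2})$. The last claim follows from $EN_m=\sum_{r<m}(m-r)b_r$. ∎

An *arc* is a set of cyclically consecutive edges. Divide the polygon into three arcs $J_1,J_2,J_3$ whose sizes differ by at most one. Suppose that a number is attached to every edge and to every unordered pair of edges, and let $T(J)$ be the sum of the numbers belonging to $J$. Counting each term gives
$$T(\text{polygon})=T(J_1\cup J_2)+T(J_2\cup J_3)+T(J_3\cup J_1)-T(J_1)-T(J_2)-T(J_3).\tag{6}$$
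All six sets on the right are open arcs with at most $2n/3+2$ edges.

Let $W_n$ be the continuous, piecewise linear process with $W_n(i/n)=S_i/\sqrt n$.

**Lemma 2.**

*a) For large $n$, every function $f$ of the steps in an arc with at most $3n/4$ edges satisfies $E^\circ f^2\le C\,Ef^2$.*

*b) Let $T_n$ be a function of the first $\lceil\tau n\rceil$ steps, $\tau<1$. Assume that under $P$ the pair $(W_n,T_n)$ converges weakly to a Brownian motion and an independent variable $T$. Then under $P^\circ$ it converges to a Brownian bridge and an independent copy of $T$.*

*Proof.* By the local limit theorem, (1) is bounded uniformly for $m\le3n/4$. Exchangeability gives a).

For b), let $\tau<t<1$ and $m=\lceil tn\rceil$. The density (1) is bounded and differs by $o_P(1)$ from $\psi(W_n(t))$, where
$$\psi(x)=(1-t)^{-d/2}e^{-|x|^2/(2(1-t))}.$$
Weighting Brownian motion on $[0,t]$ by $\psi$ of its endpoint gives the bridge on $[0,t]$, and it leaves $T$ independent. This proves convergence on $[0,t]$ for every $t<1$. Tightness on $[0,1]$ follows from Donsker's theorem and a), applied to the increments on $[0,2/3]$ and on $[1/3,1]$. ∎

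### 4.2. Crossings at Short Distances

**Lemma 3.** *Let $i<j$, $i'<j'$, $U=\{i+1,\dots,j\}$ and $U'=\{i'+1,\dots,j'\}$. Then*
$$E[I_{ij}I_{i'j'}]\le\frac{C}{(1+\min(|U|,|U'|))\,(1+|U\triangle U'|)}.$$

*Proof.* Assume $|U'|\le|U|$, so that $|U\setminus U'|\ge|U\triangle U'|/2$. Let $A=\{i,j,i',j'\}$ and $R=|Y_i|+|Y_j|+|Y_{i'}|+|Y_{j'}|$. If both crossings occur, then by (4)
$$\Big|\sum_{l\in U\setminus A}Y_l\Big|\le R\qquad\text{and}\qquad\Big|\sum_{l\in U'\setminus A}Y_l\Big|\le R.$$
Given the steps in $A\cup U'$, the first event confines a sum of at least $|U\setminus U'|-4$ independent steps to a disc of radius $R$. Given the steps in $A$, the second event does the same for a sum of at least $|U'|-4$ steps. Apply (5) twice and use $E(1+R^2)^2<\infty$. ∎

**Lemma 4.** *For $1\le\ell\le m$,*
$$\operatorname{Var}\Big(\sum_{1\le i<j\le m,\ j-i\le\ell}I_{ij}\Big)\le Cm\ell .$$

*Proof.* First consider the crossings between two neighboring blocks,
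$$M_\ell=\sum_{-\ell<i\le0}\ \sum_{0<j\le\ell}I_{ij}.$$
For two terms of this sum, $|U\triangle U'|=|i-i'|+|j-j'|$ and $\min(|U|,|U'|)\ge\min(|i|,|i'|)+\min(j,j')$. The four numbers on the right-hand sides determine the indices up to four choices. So Lemma 3 gives
$$EM_\ell^2\le C\Big(\sum_{x,y=0}^\ell\frac1{1+x+y}\Big)^2\le C\ell^2.\tag{7}$$

Let $v(\ell)$ be the largest standard deviation of the number of crossings of a walk with at most $\ell$ edges. Split a walk with at most $2\ell$ edges into two independent parts with at most $\ell$ edges each. By (7), $v(2\ell)\le\sqrt2\,v(\ell)+C\ell$. Iterating along the powers of two yields $v(\ell)\le C\ell$.

Now divide $\{1,\dots,m\}$ into blocks of length $\ell$, where the last one may be shorter. The sum in the lemma consists of the crossings inside each block and some of the crossings between neighboring blocks. Each of these contributions has variance at most $C\ell^2$. They form three families of independent variables: the blocks, the odd boundaries and the even boundaries. Each family has at most $2m/\ell$ members, which proves the lemma. ∎

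### 4.3. Crossings at Long Distances

Let $h_m/m\to\varepsilon>0$ and define
$$H^0_{ij}=I_{ij}/c,\qquad H^\varepsilon_{ij}=k_{h_m}(Y_{i+1}+\dots+Y_j).$$
For $(s,t),(s',t')\in\Delta$, let $u=t-s$, $u'=t'-s'$, and let $z$ be the length of $[s,t]\cap[s',t']$. Put
$$K_{ab}=\frac1{(u+a)(u'+b)-z^2}-\frac1{(u+a)(u'+b)}.$$
Then $0\le K_{ab}\le K_{00}$ for $a,b\ge0$. The function $K_{00}$ is integrable over $\Delta^2$, because its integral is (3).

**Lemma 5.** *Let $s,t,s',t'$ be distinct, and let $i,j,i',j'$ be obtained by multiplying them by $m$ and rounding up. Then for $a,b\in\{0,\varepsilon\}$,*
$$m^2\operatorname{Cov}(H^a_{ij},H^b_{i'j'})\to K_{ab}.$$

*Proof.* With $U,U',A$ as in Lemma 3, consider the vector
$$m^{-1/2}\Big(\sum_{l\in U\setminus A}Y_l,\ \sum_{l\in U'\setminus A}Y_l\Big).$$
It is a linear image of the independent normalized sums over $U\setminus U'$, $U\cap U'$ and $U'\setminus U$, each with $A$ removed. At least two of these sets have size proportional to $m$, and any two of the sums are mapped invertibly to $\mathbb R^4$. The local limit theorem applies to two such sums. Convolution with the weakly convergent third sum preserves uniform convergence of the densities. So the density $f_m$ of our vector converges uniformly to the centered Gaussian density $f$ with covariance
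$$\begin{pmatrix}u&z\\z&u'\end{pmatrix}\otimes\mathrm{Id}_2.$$

Condition on the four steps in $A$. By (4), $E[I_{ij}I_{i'j'}\mid Y_l,\,l\in A]$ is the integral of $f_m$ over a set of volume $|\Pi_{ij}||\Pi_{i'j'}|/m^2$ that shrinks to the origin. The two areas are independent with mean $2\pi c$, and the $f_m$ are uniformly bounded. By dominated convergence,
$$m^2E[H^0_{ij}H^0_{i'j'}]\to(2\pi)^2f(0)=\frac1{uu'-z^2}.$$

Next, $mk_{h_m}(\sqrt m\,\cdot)$ converges in $L^1$ to $k_\varepsilon$, which is $2\pi$ times a normal density with covariance $\varepsilon\,\mathrm{Id}_2$. Replacing an $H^0$ by $H^\varepsilon$ in the same argument therefore adds $\varepsilon$ to the corresponding variance $u$ or $u'$. Finally, $mEH^a_{ij}\to1/(u+a)$ by Lemma 1 and the central limit theorem. ∎

We can now replace the crossing number by a smooth functional. For $h>0$, let
$$D_m(h)=N_m-c\sum_{1\le i<j\le m}\int k_h\big((S_j-S_i)^\theta\big)\,\mu(d\theta)-m(c\log h+\kappa).$$

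**Proposition 1.** *There is a function $\omega$ with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$ such that, for the walk and for the polygon,*
$$\limsup_{m\to\infty}\frac1m\|D_m(h_m)\|_2\le\omega(\varepsilon)\qquad\text{whenever }h_m/m\to\varepsilon>0.$$

*Proof.* We start with the walk. By Minkowski's inequality and isotropy, it is enough to treat a point mass $\mu$.

*The mean.* By Lemma 1 and the central limit theorem,
$$\frac1mED_m(h_m)\to c\Big(\log\frac1\varepsilon-1-\int_0^1\frac{1-u}{u+\varepsilon}\,du\Big).$$
The right side tends to $0$ with $\varepsilon$.

*The variance.* Up to an additive constant, $D_m(h_m)=c\sum_{i<j}(H^0_{ij}-H^\varepsilon_{ij})$. Fix $\delta\in(0,1)$. By Lemma 4, the sum of the $H^0_{ij}$ with $j-i\le\delta m$ has standard deviation at most $C\sqrt\delta\,m$. The sum of the corresponding $H^\varepsilon_{ij}$ lies between $0$ and $\delta m^2/h_m$.

For two pairs with $j-i>\delta m$ and $j'-i'>\delta m$, we have $|U\triangle U'|\ge\delta(|i-i'|+|j-j'|)$. This is clear if $U$ and $U'$ overlap, and otherwise $|U\triangle U'|>2\delta m$. Lemmas 1 and 3, together with $H^\varepsilon_{ij}\le1/h_m$, give
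$$m^2\big|\operatorname{Cov}(H^a_{ij},H^b_{i'j'})\big|\le\frac{C_{\delta,\varepsilon}}{|s-s'|+|t-t'|}$$
for large $m$, with the indices chosen as in Lemma 5. This bound is integrable over $\Delta^2$. By Lemma 5 and dominated convergence,
$$\frac1{m^2}\operatorname{Var}\Big(\sum_{j-i>\delta m}(H^0_{ij}-H^\varepsilon_{ij})\Big)\to\int_{u>\delta}\int_{u'>\delta}(K_{00}-K_{0\varepsilon}-K_{\varepsilon0}+K_{\varepsilon\varepsilon}).$$
Letting $\delta\to0$ for fixed $\varepsilon$, we obtain
$$\limsup_{m\to\infty}\frac{\operatorname{Var}D_m(h_m)}{m^2}\le c^2\int_\Delta\int_\Delta(K_{00}-K_{0\varepsilon}-K_{\varepsilon0}+K_{\varepsilon\varepsilon}).$$
As $K_{00}$ is integrable, the right side tends to $0$ with $\varepsilon$. This proves the claim for the walk, with some function $\omega_0$.

*The polygon.* The statistic $D_n(h)$ is a sum over edges and unordered pairs of edges, so (6) applies. Because $k_h$ is even and $S_n=0$, the term of an arc with $m$ edges is the function $D_m(h)$ of the steps of that arc. This also holds for $J_3\cup J_1$. By Lemma 2 a),
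$$\limsup_{n\to\infty}\frac1n\|D_n(h_n)\|_{L^2(P^\circ)}\le C\big(\omega_0(3\varepsilon/2)+\omega_0(3\varepsilon)\big).\qquad∎$$

### 4.4. Degeneracy of the Signed Crossings

Let $d=3$ and $G_{ij}=X_{i+1}+\dots+X_{j-1}$. At a crossing, the vector from edge $i$ to edge $j$ has the form $G_{ij}+sX_i+tX_j$. So the sign of the crossing is $\operatorname{sgn}\det(X_i,G_{ij},X_j)$ in every direction in which it occurs. Thus
$$\mathrm{Wr}_n=\sum_{i<j}w_{ij},\qquad w_{ij}=\operatorname{sgn}\det(X_i,G_{ij},X_j)\,a_{ij}.$$

**Lemma 6.** *Under $P$, the variables $w_{ij}$, $i<j$, are centered and pairwise orthogonal. Furthermore, $Ew_{ij}^2=Ea_{ij}^2\le C(j-i)^{-3/2}$ and $Ea_{13}^2>0$.*

*Proof.* Fix all steps except $X_i$, and reflect $X_i$ in a plane containing $G_{ij}$ and $X_j$. This preserves the distribution of $X_i$ and, up to translation, maps the pair of edges to its mirror image. So $a_{ij}$ is unchanged and the determinant changes sign. The same argument applies to $X_j$, and hence
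$$E[w_{ij}\mid X_l,\ l\ne i]=E[w_{ij}\mid X_l,\ l\ne j]=0 .$$
If $i<i'$, then $w_{i'j'}$ does not depend on $X_i$. If $j<j'$, then $w_{ij}$ does not depend on $X_{j'}$. This proves orthogonality.

For $j\ge i+2$, the determinant is almost surely nonzero, so $Ew_{ij}^2=Ea_{ij}^2$. In that case the vectors $G_{ij}+sX_i+tX_j$ also cover a set of directions of positive measure, so $a_{ij}>0$.

Let $R=|X_i|+|X_j|$. A crossing in direction $\theta$ requires $|G_{ij}^\theta|\le R$, which gives $a_{ij}\le\min(1,R^2/|G_{ij}|^2)$. For large $j-i$, the vector $G_{ij}$ is independent of $R$ and has a density bounded by $C(j-i)^{-3/2}$. Therefore
$$Ea_{ij}^2\le C(j-i)^{-3/2}\,E\int_{\mathbb R^3}\min\Big(1,\frac{R^4}{|x|^4}\Big)dx\le C(j-i)^{-3/2}ER^3 .$$
For bounded $j-i$, use $a_{ij}\le1$. ∎

## 5. Proof of Main Results

**Proof of Theorem 1.** We treat both models at once, with norms taken under the respective law. Let $Q_n=(N_n-cn\log n-\kappa n)/n$ and
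$$\Lambda_{\varepsilon,n}=\frac1{n^2}\sum_{i<j}\int k_\varepsilon\Big(\big(W_n(j/n)-W_n(i/n)\big)^\theta\Big)\mu(d\theta).$$
Since $k_{\varepsilon n}(y)=k_\varepsilon(y/\sqrt n)/n$, Proposition 1 states that
$$\limsup_{n\to\infty}\big\|Q_n-c\big(\Lambda_{\varepsilon,n}-\log(1/\varepsilon)\big)\big\|_2\le\omega(\varepsilon).\tag{8}$$

By Donsker's theorem and Lemma 2 b), $W_n$ converges weakly to $B$. The kernel $k_\varepsilon$ is bounded and uniformly continuous. So $(\Lambda_{\varepsilon,n},\Lambda_{\eta,n})$ converges to $(\Lambda_\varepsilon,\Lambda_\eta)$ in distribution, together with all moments. The triangle inequality in (8) gives
$$c\,\big\|(\Lambda_\varepsilon-\log(1/\varepsilon))-(\Lambda_\eta-\log(1/\eta))\big\|_2\le\omega(\varepsilon)+\omega(\eta).$$
Hence $\Gamma$ exists. Letting $n\to\infty$ and then $\varepsilon\to0$ in (8) shows that $Q_n\to c\Gamma$ in distribution, with convergence of the first two moments.

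Finally, $Ek_\varepsilon((B_t-B_s)^\theta)=1/(\alpha+\varepsilon)$. With $u=t-s$, we have $\alpha=u$ for Brownian motion and $\alpha=u(1-u)$ for the bridge. The values of $E\Gamma$ follow from
$$\int_0^1\frac{1-u}{u+\varepsilon}\,du=\log\frac1\varepsilon-1+o(1),\qquad\int_0^1\frac{1-u}{u(1-u)+\varepsilon}\,du=\log\frac1\varepsilon+o(1).\qquad∎$$

**Proof of Theorem 2.** Theorem 1 gives $\operatorname{Var}N_n/n^2\to c^2\operatorname{Var}\Gamma$, and $\operatorname{Var}\Gamma=\lim\operatorname{Var}\Lambda_\varepsilon<\infty$.

Let $\gamma=\rho\sqrt{\alpha\alpha'}$ and $\beta=(\alpha+\varepsilon)(\alpha'+\varepsilon)$. The planes $\theta^\perp$ and $\theta'^\perp$ share a line. In suitable orthonormal bases, the cross-covariance of the two projected increments is therefore $\gamma\operatorname{diag}(1,\langle\theta,\theta'\rangle)$. Evaluating a four-dimensional Gaussian density at the origin, we get
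$$E\Big[k_\varepsilon\big((B_t-B_s)^\theta\big)\,k_\varepsilon\big((B_{t'}-B_{s'})^{\theta'}\big)\Big]=\big((\beta-\gamma^2)(\beta-\langle\theta,\theta'\rangle^2\gamma^2)\big)^{-1/2}.$$
So
$$\operatorname{Var}\Lambda_\varepsilon=\int_\Delta\int_\Delta\frac{F(\gamma/\sqrt\beta)-1}\beta .$$
The integrand is nonnegative and increases as $\varepsilon\downarrow0$, so monotone convergence gives (2). We have $V>0$ because $F(\rho)>1$ for $\rho\neq0$.

For the tail, let $a>0$, and let $\tilde P$ have the density $z_a^{-1}\exp(-\frac{a^2}2\int_0^1|B_t|^2dt)$ with respect to the law of $B$. The Karhunen–Loève expansion of each coordinate of $B$ has eigenfunctions bounded by $\sqrt2$ and eigenvalues $\lambda_l\le\pi^{-2}(l-\frac12)^{-2}$, $l\ge1$. Under $\tilde P$, the coefficients remain independent centered Gaussians, and their variances are divided by $1+a^2\lambda_l$. Hence
$$z_a=\prod_l(1+a^2\lambda_l)^{-d/2}\ge(\cosh a)^{-d/2}\ge e^{-3a/2}.$$
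Each coordinate of $B_t$ has $\tilde P$-variance at most
$$\sum_l\frac2{\pi^2(l-\frac12)^2+a^2}=\frac{\tanh a}a\le\frac1a .$$
So the increment variances under $\tilde P$ satisfy $\tilde\alpha\le\min(\alpha,4/a)$.

The part of $\Delta$ where $\frac14<t-s<\frac34$ has area $\frac14$, and there $\alpha\ge\frac3{16}$. As the density of $\tilde P$ is bounded, we may pass to the limit under $\tilde P$ and obtain
$$\tilde E\Gamma-E\Gamma=\lim_{\varepsilon\to0}\int_\Delta\Big(\frac1{\tilde\alpha+\varepsilon}-\frac1{\alpha+\varepsilon}\Big)\ge\frac a{16}-\frac43 .$$
On the other hand, $\tilde E\Gamma-E\Gamma\le x+e^{3a/2}E(\Gamma-E\Gamma-x)_+$. The choice $a=32x$ gives the claim for $x\ge3$. ∎

**Proof of Theorem 3.** By Lemma 6, $0<\sigma^2<\infty$. In both models $E\,\mathrm{Wr}_n=0$ by mirror symmetry.

*The walk.* Orthogonality gives
$$\operatorname{Var}\mathrm{Wr}_n=\sum_{r<n}(n-r)Ea_{1,1+r}^2\sim\sigma^2n .$$
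For $L\ge2$, let $T_n^L$ be the sum of the $w_{ij}$ with $1\le i<j\le n$ and $j-i\le L$. Put $\sigma_L^2=\sum_{r\le L}Ea_{1,1+r}^2$. Then
$$E(\mathrm{Wr}_n-T_n^L)^2\le n(\sigma^2-\sigma_L^2).\tag{9}$$

Up to a bounded term, $T_n^L$ is the partial sum of the bounded variables $\eta_j=\sum_{r=2}^Lw_{j-r,j}$. The sequence $(X_j,\eta_j)$ is stationary, centered and $L$-dependent, and the long-run variance of $(\eta_j)$ is $\sigma_L^2$. Each vector $E[\eta_jX_l]$ is invariant under all rotations and hence zero. By the invariance principle for finitely dependent sequences (Billingsley (1968), Theorem 20.1, with the Cramér–Wold device), for every $\tau\in(0,1]$
$$\Big(W_n,\ T^L_{\lceil\tau n\rceil}/\sqrt n\Big)\Rightarrow(B,\ \sqrt\tau\,\sigma_LZ),\tag{10}$$
with $Z$ independent of $B$. Taking $\tau=1$ and using (9), we get $(W_n,\mathrm{Wr}_n/\sqrt n)\Rightarrow(B,\sigma Z)$.

*The polygon.* Let $\tilde T_n^L$ be the sum of the $w_{ij}$ over all pairs at cyclic distance at most $L$. For large $n$, the term of each arc in (6) is the statistic $T^L$ of that arc. By (6), (9) and Lemma 2 a),
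$$E^\circ(\mathrm{Wr}_n-\tilde T_n^L)^2\le Cn(\sigma^2-\sigma_L^2).\tag{11}$$

For $\frac12<\tau<1$, all terms of $\tilde T_n^L-T^L_{\lceil\tau n\rceil}$ belong to an arc with at most $(1-\tau)n+2L+1$ edges. By Lemma 2 a) and Lemma 6,
$$E^\circ\big(\tilde T_n^L-T^L_{\lceil\tau n\rceil}\big)^2\le C\big((1-\tau)n+2L+1\big).$$
By Lemma 2 b), (10) holds under $P^\circ$ with the bridge in place of Brownian motion. We let $n\to\infty$, then $\tau\to1$, and finally $L\to\infty$. This gives $(W_n,\mathrm{Wr}_n/\sqrt n)\Rightarrow(B,\sigma Z)$ for the polygon, again with $Z$ independent of $B$.

As a sum of bounded, centered, $L$-dependent variables, $T_m^L$ satisfies $E(T_m^L)^4\le C_Lm^2$. By (6) and Lemma 2 a), the fourth moments of $\tilde T_n^L/\sqrt n$ under $P^\circ$ are bounded. So $E^\circ(\tilde T_n^L)^2/n\to\sigma_L^2$, and (11) yields $\operatorname{Var}\mathrm{Wr}_n\sim\sigma^2n$.

*Joint convergence.* In both models, it follows that $(\Lambda_{\varepsilon,n},\mathrm{Wr}_n/\sqrt n)$ converges in distribution to $(\Lambda_\varepsilon,\sigma Z)$, which has independent components. Letting $\varepsilon\to0$ in (8) completes the proof. ∎
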